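\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Comp}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Localization with an interacting impurity]{Many-Body Localization in the Random XY Chain with an Interacting Impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an XY spin chain with random fields and random couplings stays localized, at infinite temperature and for all times, when an arbitrary finite interacting impurity is inserted, provided that its mean localization length is below the threshold predicted by avalanche theory.
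\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stability of a localized spin chain against a finite interacting region. De Roeck and Huveneers \cite{DHu} predicted a threshold for this stability. Our proof that the chain is stable up to that threshold grows out of Kritchevski's treatment of the hierarchical Anderson model \cite{K}. We describe the free chain first, then add the impurity and state the result. Background on many-body localization can be found in \cite{Hu}.

Let $(a_x)_{x\geq1}$ and $(b_x)_{x\geq 1}$ be two independent sequences of i.i.d.\ random variables. We assume throughout that $a_1$ and $b_1$ have densities of bounded variation, with compact support in $(0,\infty)$ and in $\Real$ respectively. Uniform laws are allowed. The density of $b_1$ is denoted by $\rho$, and Lebesgue measure by $m$. The Jacobi matrix $J$ acts on $l^2(\set{1,2,\dots})$ by
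\[
(J\phi)(x):=a_x\phi(x+1)+a_{x-1}\phi(x-1)+b_x\phi(x),\qquad a_0:=0.
\]
Let $J_M$ be its restriction to $\set{1,\dots,M}$, and let $\mu_x$ be the spectral measure for $J$ and $\delta_x$. We fix a compact interval $I$ that contains the spectra of all these operators.

The following facts are standard \cite{CL,SW,T}.
\begin{enumerate}
\item Almost surely, the eigenvalue distribution of $J_M$ and the measure $M^{-1}\sum_{x\leq M}\mu_x$ converge weakly to a nonrandom measure $\nu$. Both $\nu$ and the mean eigenvalue distribution of $J_M$ have densities bounded by $\norm{\rho}_\infty$.
\item The Lyapunov exponent is given by the Thouless formula
\begin{equation}\label{thouless}
\gamma(E)=\int\log\abs{E-y}\,d\nu(y)-\EE\log a_1 .
\end{equation}
It is continuous, and it is strictly positive by Furstenberg's theorem.
\item Almost surely, the spectrum of $J$ is simple and pure point.
\end{enumerate}
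We call the normalized real eigenvectors $\phi_k$ of $J$ or $J_M$ \emph{modes}. A mode has an \emph{energy} $\eps_k$, its eigenvalue, and an \emph{amplitude} $q_k:=\phi_k(1)$, which we take positive. The \emph{mean localization length} is
\[
\xi:=\int\frac{d\nu(E)}{\gamma(E)}.
\]
It controls the number of modes that are visible from the end of the chain.

\begin{prop}\label{counting}
Let $\cN(s)$ be the number of modes of $J$ with $q_k\geq e^{-s}$. Almost surely,
\[
\limsup_{s\to\infty}\cN(s)/s\leq\xi .
\]
\end{prop}

Energies and amplitudes are functions of the same random variables and are in general dependent. Nevertheless, one energy remains random when all other spectral data are known. Label the modes of $J_M$ by decreasing amplitude. Let $Y_k$ be the list of all $M$ amplitudes and of the $M-1$ energies other than $\eps_k$.

\begin{prop}\label{oneenergy}
There is a constant $C$ and, for each $M\geq2$, an event $\Omega_M$ determined by $J_M$ with $\PP(\Omega_M)\geq1-C/M$, such that:\newline
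{\rm (1)} On $\Omega_M$, any two energies of $J_M$ differ by at least $M^{-3}$.\newline
{\rm (2)} If $k\leq M$ and $\cB(Y_k)$ is a jointly measurable family of subsets of $\Real$ with $m(\cB(Y_k))\leq v$, then
\[
\PP\bigl(\Omega_M\cap\set{\eps_k\in\cB(Y_k)}\bigr)\leq CM^8v .
\]
\end{prop}

We turn to the interacting model. The impurity is a quantum system with Hilbert space $\Comp^D$. To it we attach $r\geq1$ half-infinite chains of spins $1/2$, with sites $(i,x)$, $1\leq i\leq r$, $x\geq1$. The $i$-th chain carries an independent copy $(a_{i,x},b_{i,x})$ of the coefficients above. Let $H_B=H_B^*$ and $B_1,\dots,B_r$ be arbitrary nonrandom operators on $\Comp^D$. The Hamiltonian is
\begin{equation}\label{model}
\begin{split}
H:={}&H_B+\sum_{i=1}^r\bigl(B_i\sigma^+_{i,1}+B_i^*\sigma^-_{i,1}\bigr)\\
&+\sum_{i=1}^r\sum_{x\geq1}\Bigl(b_{i,x}\sigma^+_{i,x}\sigma^-_{i,x}
+a_{i,x}\bigl(\sigma^+_{i,x}\sigma^-_{i,x+1}+\sigma^-_{i,x}\sigma^+_{i,x+1}\bigr)\Bigr).
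\end{split}
\end{equation}
This bounded nearest-neighbor interaction generates a dynamics $A\mapsto A(t)$ on the quasi-local algebra $\fA$ \cite{BR}. We write $\tau$ for the normalized trace on $\fA$, which is the infinite temperature state, and $\norm{A}_2:=\tau(A^*A)^{1/2}$. The completion of $\fA$ in this norm is $L^2(\tau)$. The dynamics extends to a unitary group on it.

On each half-line separately, the Jordan--Wigner transformation produces fermion operators $c_{i,x}$ with $c_{i,1}=\sigma^-_{i,1}$. Let $k$ run over the modes of all $r$ Jacobi matrices, and let $i(k)$ be the chain to which $k$ belongs. Put
\[
d_k:=\sum_x\phi_k(x)c_{i(k),x},\qquad Z_k:=2d_k^*d_k-1 .
\]
The $Z_k$ are commuting elements of $\fA$ with $Z_k^2=1$. They are the local integrals of motion of the free chains. Once the $B_i$ are switched on, they are no longer conserved and $H$ is in general not quadratic in the fermions. We prove the following.

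\begin{thm}\label{maintheorem}
Assume that
\begin{equation}\label{main_hypothesis}
\xi<\frac{2}{r\log2},
\end{equation}
and choose $\kappa>0$ with $r\xi\log2<2(1-\kappa)$. Then for every $D$, $H_B$ and $B_1,\dots,B_r$, the following hold almost surely.\newline
{\rm (1)} There is a finite random constant $C$ such that, for all modes $k$,
\[
\Delta_k:=\sup_{t\in\Real}\norm{Z_k(t)-Z_k}_2\leq C q_k^{\kappa/10}.
\]
In particular, $\sum_k\Delta_k<\infty$.\newline
{\rm (2)} For every $k$ there is an exactly conserved $\bar Z_k\in L^2(\tau)$ with $\Vert\bar Z_k-Z_k\Vert_2\leq\Delta_k$.\newline
{\rm (3)} For every $i$, as $x\to\infty$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\tau\bigl(\sigma^z_{i,x}(t)\sigma^z_{i,x}\bigr)\,dt\geq\sum_{k:\,i(k)=i}\phi_k(x)^4-o(1).
\]
The sum on the right is the value of the left side for the chain without impurity.
\end{thm}

\noindent{\bf Remark 1.} The case $r=2$ contains the random XY chain on $\mathbb Z$ perturbed by any self-adjoint operator supported in an interval $[-R,R]$. One takes the spins of that interval as the impurity and conditions on the coefficients that touch it. An Ising bond $U\sigma_0^z\sigma_1^z$ of any strength is an example, and so is a GOE matrix acting on any finite number of spins. The hypothesis is easy to check at strong disorder. If $b_1$ is uniform on $[-W/2,W/2]$ and $\EE\log a_1=0$, then \eqref{thouless} gives $\gamma\geq\log(W/2e)$. So \eqref{main_hypothesis} holds for $W>2^{1+r/2}e$, and for $r=2$ it suffices that $W\geq11$. Since $Z_k$ is a norm limit of strictly local observables, part (1) also yields strictly local traceless observables whose normalized autocorrelation stays as close to $1$ as we wish for all times.

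\smallskip
\noindent{\bf Remark 2.} Condition \eqref{main_hypothesis} is the stability criterion of avalanche theory. If the roughly $r\xi s$ modes of amplitude at least $e^{-s}$ thermalize with the impurity, they form a bath with level spacing about $2^{-r\xi s}$. The next mode has a golden rule decay rate of about $e^{-2s}$. The bath is expected to keep growing when the rate exceeds the spacing. De Roeck and Huveneers \cite{DHu} obtained the critical lengths $2/\log2$ and $1/\log2$ in this way, assuming the eigenstate thermalization hypothesis. Free fermion insulators coupled to a thermal seed were then studied heuristically and numerically in \cite{PBA,CC}. Crowley and Chandran \cite{CC} identified the mean localization length as the parameter that decides the outcome. Theorem \ref{maintheorem} proves the stable half of this prediction for the model \eqref{model}, in the whole predicted range and with no assumption on the seed.

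\smallskip
\noindent{\bf Remark 3.} The closest rigorous result that we know is due to De Roeck and Hannani \cite{DHa}. It concerns the quantum sun, a nonlocal model of the same situation in which the $n$-th spin is coupled directly to the seed with strength $\alpha^n$, and the fields are independent of each other and of the couplings. They prove localization for $\alpha<1/8$, and Poisson statistics for sufficiently small $\alpha$. In the local model \eqref{model} that independence is absent. Localization of the free XY chain is proved in \cite{HSS}. For chains with interactions on every bond, Imbrie's theorem \cite{I} requires weak coupling and a hypothesis on level attraction, \cite{DGHP} excludes normal heat conduction, and \cite{EK} treats fixed energy intervals at the bottom of the spectrum. None of these gives Theorem \ref{maintheorem}.

\smallskip
\noindent{\bf Remark 4.} The idea that we borrow from \cite{K} is to assemble the resolvent one level of a hierarchy at a time. At each level one bounds the Lebesgue measure of the bad energies in terms of the dimension alone, and one concludes by the Borel--Cantelli lemma. The bound used there is Molchanov's inequality \cite{Mo}: for a hermitian $N\times N$ matrix $A$,
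\begin{equation}\label{molchanov}
m\bigl(\set{e:\norm{(A-e)^{-1}w}\geq L}\bigr)\leq4\sqrt N\norm{w}/L .
\end{equation}
Here the levels are the modes, ordered by amplitude, and $e$ is the energy of the next mode. Theorem \ref{keystep} takes the place of \eqref{molchanov}. The factor $\sqrt N$ is what produces the avalanche threshold. Comparing two shifted copies of the spectrum when a spin is added is also a step in \cite{DHa}. For one special choice of Gaussian and gamma coefficients, the energies of $J$ are exactly independent of the amplitudes \cite{NTT}. Proposition \ref{oneenergy} is our substitute for this property for general laws.

\smallskip
\noindent{\bf Remark 5.} The randomness of the $a_x$ may be arbitrarily weak, but Proposition \ref{oneenergy} needs it, and constant hopping is not covered. We prove nothing above the threshold or for a positive density of impurities. All estimates are in the norm $\norm{\cdot}_2$, not in operator norm.

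\section{The free chain}

We prove Propositions \ref{counting} and \ref{oneenergy}, and then compare the modes of $J$ with those of $J_M$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

Let $p_0:=1$ and $p_x(E):=\det(E-J_x)/(a_1\cdots a_x)$. The eigenvalue equation gives
\begin{equation}\label{polynomials}
\phi_k(x+1)=q_k\,p_x(\eps_k).
\end{equation}

\begin{lem}\label{tails}
For every $\theta>0$ there are $C,c>0$ such that, for all $x\geq1$ and $s>0$,
\[
\EE\sum_k\one\set{q_k\geq e^{-s},\ x\gamma(\eps_k)\geq(1+\theta)s}\phi_k(x+1)^2\leq Ce^{-cx}.
\]
\end{lem}

\begin{proof}
We start with a large deviation bound of a familiar kind. For every $\theta'>0$,
\begin{equation}\label{ldt}
\PP\bigl(\log\abs{p_x(E)}\leq x(\gamma(E)-\theta')\bigr)\leq Ce^{-cx},\qquad E\in I.
\end{equation}
The determinant $\det(E-J_x)$ is affine in each of the independent variables $b_j$ and $a_j^2$. Any one of these variables, call it $y$, has a bounded density with compact support. For every nonzero affine function $h$ we therefore have
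\[
\EE\exp\Bigl(\tfrac12\bigl|\log\abs{h(y)}-\EE\log\abs{h(y)}\bigr|\Bigr)\leq C,
\]
with $C$ independent of $h$. Indeed, we may take $h(y)=y-y_0$. If $y_0$ is within distance $1$ of the convex hull of the support, we use the local integrability of $\abs{y-y_0}^{-1/2}$. Otherwise $\log\abs{h}$ has bounded oscillation on the support.

Reveal the $2x-1$ variables one at a time. By Jensen's inequality, the martingale increments of $\log\abs{\det(E-J_x)}$ satisfy the same exponential moment bound conditionally on the past. By Bernstein's inequality for martingales, $\log\abs{\det(E-J_x)}$ is within $\theta'x/3$ of its mean outside an event of probability $2e^{-cx}$, uniformly in $E$. The same is true of $\sum_{j\leq x}\log a_j$. Finally, the mean eigenvalue distributions of $J_x$ have uniformly bounded densities and converge weakly to $\nu$. Hence $x^{-1}\EE\log\abs{p_x(E)}$ converges to \eqref{thouless} uniformly on $I$, and \eqref{ldt} follows.

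If $q_k\geq e^{-s}$, then $\abs{p_x(\eps_k)}\leq e^s$ by \eqref{polynomials}. The sum in the lemma is thus at most $\mu_{x+1}(\Gamma)$, where
\[
\Gamma:=\set{E\in I:\log\abs{p_x(E)}\leq x\gamma(E)/(1+\theta)}.
\]
This set does not depend on $b_{x+1}$. Rank one spectral averaging \cite{SW} states that $\int\mu_{x+1}(\Gamma)\,db_{x+1}=m(\Gamma)$. So $\EE\mu_{x+1}(\Gamma)\leq\norm{\rho}_\infty\EE\, m(\Gamma)$. Now apply \eqref{ldt} with $\theta'=\theta\min_I\gamma/(1+\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counting}]
By monotonicity it is enough to consider integer $s$. Fix $\theta>0$ and write
\[
\cN(s)=\sum_{x\geq0}\sum_k\one\set{q_k\geq e^{-s}}\phi_k(x+1)^2 .
\]
The terms with $x\gamma(\eps_k)\geq(1+\theta)s$ have $x\geq s/\max_I\gamma$. By Lemma \ref{tails}, their sum has expectation at most $Ce^{-cs}$, so it tends to zero almost surely.

To bound the other terms, partition $I$ into finitely many intervals $I_j$ and put $\gamma_j:=\inf_{I_j}\gamma$. These terms add up to at most
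\[
\sum_j\ \sum_{0\leq x<(1+\theta)s/\gamma_j}\mu_{x+1}(I_j)=(1+\theta)s\sum_j\frac{\nu(I_j)}{\gamma_j}+o(s),
\]
almost surely, because $\nu$ has no atoms. Refine the partition and let $\theta\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneenergy}]
Put $\delta:=M^{-3}$. Minami's estimate \cite{Mi} holds for an arbitrary self-adjoint background \cite{GV}, so we may apply it conditionally on the $a_x$. It says that an interval of length $l$ contains two or more energies with probability at most $C(Ml)^2$. Covering $I$ by overlapping intervals of length $2\delta$, we see that (1) fails with probability at most $CM^2\delta$.

Let $\tilde\rho$ be the density of $\log a_1$. It too has bounded variation. We have $\int\Var(\rho;[y-\delta,y+\delta])\,dy=2\delta\Var(\rho)$. Hence the inequality
\begin{equation}\label{flat}
\Var(\rho;[b_x-\delta,b_x+\delta])\leq\rho(b_x)/M
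\end{equation}
fails with probability at most $2M\delta\Var(\rho)$. The same holds for $\tilde\rho$ and $\log a_x$. Let $\Omega_M$ be the event that (1) holds and that all $2M-1$ coefficients of $J_M$ satisfy these inequalities. Its complement has probability at most $CM^2\delta=C/M$.

Jacobi matrices of size $M$ with positive off-diagonal entries correspond bijectively to probability measures $\sum_lq_l^2\delta_{\eps_l}$ with $M$ atoms. The Jacobian of this correspondence is \cite{DE}
\[
da\,db=\frac{a_1\cdots a_{M-1}}{q_1\cdots q_M}\,d\eps\,dq,
\]
where $dq$ is surface measure on the unit sphere. In particular, the amplitudes are almost surely distinct. On the set $q_1>\dots>q_M>0$, the pair $(\eps,q)$ has the density
\begin{equation}\label{density}
f=\frac{F}{q_1\cdots q_M},\qquad F:=\prod_{x\leq M}\rho(b_x)\prod_{x<M}\tilde\rho(\log a_x).
\end{equation}

We now move $\eps_k$ with $Y_k$ fixed and estimate how the coefficients change. For $T\subset\set{1,\dots,M}$ and $0\leq j\leq M$, let
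\[
\pi(T):=\prod_{l\in T}q_l^2\prod_{\substack{l,l'\in T\\ l<l'}}(\eps_l-\eps_{l'})^2,\qquad
\Theta_j:=\sum_{\abs T=j}\pi(T).
\]
Heine's formulas \cite[Section 2.2]{Sz} identify $\Theta_j$ as the $j\times j$ Hankel determinant of the measure, and $\Theta_j^{-1}\sum_{\abs T=j}\pi(T)\prod_{l\in T}(E-\eps_l)$ as its monic orthogonal polynomial $\det(E-J_j)$. Consequently
\begin{equation}\label{heine}
a_j^2=\frac{\Theta_{j+1}\Theta_{j-1}}{\Theta_j^2},\qquad
b_1+\dots+b_j=\sum_{\abs T=j}\frac{\pi(T)}{\Theta_j}\sum_{l\in T}\eps_l .
\end{equation}
Write $\partial:=\partial/\partial\eps_k$. As long as $\eps_k$ is at distance at least $\delta/2$ from the other energies, $\abs{\partial\log\pi(T)}\leq4M/\delta$ for every $T$. All the $\pi(T)$ are positive, so $\abs{\partial\log\Theta_j}\leq4M/\delta$ as well. The energies are bounded, and \eqref{heine} gives
\[
\abs{\partial\log a_j}\leq8M/\delta,\qquad\abs{\partial b_j}\leq CM^2/\delta .
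\]

Put $u_0:=c\delta^2M^{-2}=cM^{-8}$ with $c$ small. Starting from a point of $\Omega_M$, a displacement of $\eps_k$ by at most $u_0$ changes each $\log a_j$ and each $b_j$ by at most $\delta$. By \eqref{flat}, each factor of $F$ keeps at least the fraction $1-1/M$ of its value. Since $(1-1/M)^{2M}\geq1/16$, we obtain on $\Omega_M$
\[
f(\eps_k,Y_k)\leq\frac{8}{u_0}\int_\Real f(e,Y_k)\,de .
\]
The last integral is the marginal density of $Y_k$. Integrating first over $\eps_k\in\cB(Y_k)$ and then over $Y_k$ proves (2).
\end{proof}

The bound in Proposition \ref{oneenergy} deteriorates with $M$. We shall therefore study the modes of amplitude about $e^{-s}$ in a chain of length $s^2$. The next lemma justifies this.

\begin{lem}\label{matching}
There is $c>0$ such that almost surely the following holds for all large integers $s$. There is an injection $k\mapsto k'$ from the modes of $J$ with $q_k\geq e^{-2s}$ to the modes of $J_{s^2}$, whose data we denote by $\eps',q'$, such that
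\[
\abs{\eps_k-\eps'_{k'}}+\abs{q_k-q'_{k'}}\leq e^{-cs^2}.
\]
Every mode of $J_{s^2}$ outside its range has amplitude at most $e^{-3s/2}$.
\end{lem}

\begin{proof}
Let $M=s^2$ and $K_s:=\set{k:q_k\geq e^{-2s}}$. If $s$ is large, then $x\min_I\gamma\geq4s$ for all $x\geq M$. By Lemma \ref{tails}, Proposition \ref{oneenergy} and the Borel--Cantelli lemma, almost surely for all large $s$ the event $\Omega_M$ occurs and
\[
\sum_{k\in K_s}\sum_{x>M}\phi_k(x)^2\leq e^{-2cM}.
\]
For $k\in K_s$, let $\psi$ be the restriction of $\phi_k$ to $\set{1,\dots,M}$. Then $\norm{\psi-\phi_k}\leq e^{-cM}$ and
\[
\norm{(J_M-\eps_k)\psi}=a_M\abs{\phi_k(M+1)}\leq Ce^{-cM}.
\]
So $J_M$ has a mode $k'$ with $\abs{\eps_k-\eps'_{k'}}\leq Ce^{-cM}$. All its other energies are at distance at least $M^{-3}/2$ from $\eps_k$. It follows that $\phi_k$ is within $CM^3e^{-cM}$ of $\pm\phi'_{k'}$. This gives the stated bound, with a smaller $c$. The map is injective because the $\phi_k$ are orthonormal.

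The squared amplitudes sum to $1$ for both operators. By Proposition \ref{counting}, the squared amplitudes of the unmatched modes of $J_M$ therefore sum to at most
\[
\sum_{k\notin K_s}q_k^2+2\cN(2s)e^{-cs^2}\leq Cse^{-4s},
\]
with a random $C$. This is less than $e^{-3s}$ for large $s$.
\end{proof}

\section{Proof of the localization theorem}

We begin by introducing a quantity that measures how well an observable can be read off from the total energy, when the energy is known with precision $\eta$. We then show that coupling one more mode barely lowers this quantity, unless the energy of the mode lies in a set of small Lebesgue measure. The results of Section 2 and the Borel--Cantelli lemma allow us to sum the losses over all modes.

Let $H$ and $A$ be hermitian $N\times N$ matrices with $\norm A\leq1$. Here too $\tau$ denotes the normalized trace and $\norm\cdot_2$ its norm. Let $\psi_a$ be an orthonormal eigenbasis of $H$, with eigenvalues $E_a$. For $\eta>0$ and $y\in\Real$, put $G(y):=(H-y-i\eta)^{-1}$ and
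\[
f_A(y):=\frac\eta\pi\,\tau\bigl(G(y)^*AG(y)\bigr)=\frac1N\sum_a\langle\psi_a|A\psi_a\rangle\,\frac{\eta}{\pi((y-E_a)^2+\eta^2)} .
\]
Then $f_1$ is a probability density and $\abs{f_A}\leq f_1$. Define
\[
\Psi(A,H,\eta):=\int_\Real\abs{f_A(y)}\,dy .
\]
If $H'$ is a second hermitian matrix, with resolvent $G'$, we also set
\[
d_\eta(H,H')^2:=\frac\eta\pi\int_\Real\norm{G(y)-G'(y)}_2^2\,dy .
\]

\begin{prop}\label{properties}
{\rm (1)} $\Psi(A,H,\eta)$ is a nonincreasing function of $\eta$.\newline
{\rm (2)} $\abs{\Psi(A,H,\eta)-\Psi(A,H',\eta)}\leq2d_\eta(H,H')\leq2\norm{H-H'}/\eta$.\newline
{\rm (3)} If $A^2=1$, then for all $t\in\Real$ and $\eta>0$,
\[
\norm{e^{itH}Ae^{-itH}-A}_2^2\leq8\bigl(1-\Psi(A,H,\eta)\bigr).
\]
\end{prop}

\begin{proof}
Increasing $\eta$ convolves $f_A$ with a Poisson kernel, and this cannot increase the $L^1$ norm. This proves (1).

For (2), note that
\[
\abs{\tau(G^*AG)-\tau(G'^*AG')}\leq\norm{G-G'}_2(\norm G_2+\norm{G'}_2).
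\]
Integrate in $y$, and use the Cauchy--Schwarz inequality and $\frac\eta\pi\int\norm G_2^2\,dy=1$. The second inequality in (2) follows from $G-G'=G(H'-H)G'$.

For (3), put $z_a:=\langle\psi_a|A\psi_a\rangle$. The matrix $\bar A:=\sum_az_a|\psi_a\rangle\langle\psi_a|$ commutes with $H$. Hence the left side of (3) is at most
\[
4\Vert A-\bar A\Vert_2^2=\frac4N\sum_a(1-z_a^2)\leq\frac8N\sum_a(1-\abs{z_a}).
\]
It remains to observe that $\Psi(A,H,\eta)\leq N^{-1}\sum_a\abs{z_a}$.
\end{proof}

The next theorem is the heart of the argument. It is deterministic and assumes nothing about the matrix $H$.

\begin{thm}\label{keystep}
Let $H$ be a hermitian $N\times N$ matrix. On $\Comp^N\otimes\Comp^2$, let $\Pi=1\otimes\Pi_0$, where $\Pi_0$ is a rank one orthogonal projection. Let $W=\Pi W(1-\Pi)$ with $\norm W\leq g$, and set
\[
H_e:=H\otimes1+e\Pi+W+W^*,\qquad e\in\Real .
\]
For all $\eta,\beta>0$ there is a Borel set $\cB\subset\Real$, depending measurably on $H$ and $W$, with
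\begin{equation}\label{badset}
m(\cB)\leq\beta^{-2}\bigl(2N\eta+\pi g^2/\eta\bigr),
\end{equation}
such that for every $e\notin\cB$ and every hermitian $A$ on $\Comp^N$ with $\norm A\leq1$,
\begin{equation}\label{onestep}
\Psi(A\otimes1,H_e,\eta)\geq\Psi(A,H,\eta)-4\beta,\qquad\Psi(2\Pi-1,H_e,\eta)\geq1-4\beta .
\end{equation}
\end{thm}

For $\eta=g/\sqrt N$, the right side of \eqref{badset} is a multiple of $\sqrt N g$, as in \eqref{molchanov}.

\begin{proof}
Consider first the decoupled matrix $H_e^0:=H\otimes1+e\Pi$. Let $f_A$ and $f_1$ refer to $H$. The functions associated with $H_e^0$ and the observables $A\otimes1$ and $2\Pi-1$ are
\[
\tfrac12\bigl(f_A(y)+f_A(y-e)\bigr)\quad\text{and}\quad\tfrac12\bigl(f_1(y-e)-f_1(y)\bigr).
\]
Put $O(e):=\int\min(f_1(y),f_1(y-e))\,dy$. Since $\abs{u+v}\geq\abs u+\abs v-2\min(\abs u,\abs v)$ and $\abs{f_A}\leq f_1$, we get
\begin{equation}\label{decoupled}
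\Psi(A\otimes1,H^0_e,\eta)\geq\Psi(A,H,\eta)-O(e),\qquad\Psi(2\Pi-1,H_e^0,\eta)=1-O(e).
\end{equation}
Let $U$ be the set of points within $\eta/\beta$ of the spectrum of $H$. Then $m(U)\leq2N\eta/\beta$, and the integral of $f_1$ over the complement of $U$ is at most $\frac2\pi\arctan\beta\leq\beta$. Therefore
\begin{equation}\label{overlap}
O(e)\leq\beta+O_1(e),\qquad O_1(e):=\int_Uf_1(y-e)\,dy,\qquad\int_\Real O_1(e)\,de\leq\frac{2N\eta}\beta .
\end{equation}

To restore the coupling we use the spectral averaging identity in the following form. If $T$ is a hermitian matrix, $Q$ an orthogonal projection, $u\in\Ran Q$ and $\im z=\eta>0$, then
\begin{equation}\label{averaging}
\int_\Real\norm{(T+eQ-z)^{-1}u}^2\,de=\frac\pi\eta\norm u^2 .
\end{equation}
We recall the proof. By the Schur complement formula, the compression of $(T+eQ-z)^{-1}$ to $\Ran Q$ is $(e-\Lambda)^{-1}$, where $\Lambda$ does not depend on $e$ and $\im\Lambda\geq\eta$. The integrand in \eqref{averaging} equals $\eta^{-1}\im\langle u|(e-\Lambda)^{-1}u\rangle$. The function $\langle u|(e-\Lambda)^{-1}u\rangle$ has no poles in the closed lower half-plane and equals $\norm u^2/e+O(e^{-2})$ at infinity. Closing the contour in that half-plane gives \eqref{averaging}.

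Let $G_e$ and $G^0_e$ be the resolvents of $H_e$ and $H_e^0$ at $y+i\eta$. We have
\[
\norm{G_e-G_e^0}_2^2=\norm{(G_e-G_e^0)(1-\Pi)}_2^2+\norm{(G_e-G_e^0)\Pi}_2^2 .
\]
The resolvent identity gives
\[
(G_e-G_e^0)(1-\Pi)=-G_eWG_e^0(1-\Pi).
\]
The matrix $WG_e^0(1-\Pi)$ does not depend on $e$, and its columns lie in $\Ran\Pi$. Apply \eqref{averaging} with $Q=\Pi$ to each column, and then integrate in $y$. This yields
\[
\int_\Real de\,\frac\eta\pi\int_\Real\norm{(G_e-G^0_e)(1-\Pi)}_2^2\,dy\leq\frac{\pi g^2}\eta\,\tau(1-\Pi)=\frac{\pi g^2}{2\eta}.
\]
For the other term, subtract the scalar $e$ from both $H_e$ and $H_e^0$. This does not change the integral over $y$, and it turns $e\Pi$ into $-e(1-\Pi)$. The same argument then applies with $Q=1-\Pi$ and with $W^*$ in place of $W$. Altogether,
\begin{equation}\label{golden}
\int_\Real d_\eta(H_e,H_e^0)^2\,de\leq\pi g^2/\eta .
\end{equation}

Let $\cB$ be the set of $e$ with $O_1(e)>\beta$ or $d_\eta(H_e,H_e^0)>\beta$. Chebyshev's inequality, \eqref{overlap} and \eqref{golden} give \eqref{badset}. For $e\notin\cB$, the bounds \eqref{onestep} follow from \eqref{decoupled} and Proposition \ref{properties}(2).
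\end{proof}

We next rewrite the model in terms of modes. For a finite set $S$ of modes, let $\fA_S$ be the algebra generated by the impurity operators and the $d_k$, $k\in S$. It is a full matrix algebra of size $D2^{\abs S}$, and it contains
\begin{equation}\label{modehamiltonian}
H_S:=H_B+\sum_{k\in S}\Bigl(\eps_kd_k^*d_k+q_k\bigl(B_{i(k)}d_k^*+B_{i(k)}^*d_k\bigr)\Bigr).
\end{equation}
As an abstract matrix, $H_S$ is determined by the numbers $i(k),\eps_k,q_k$, $k\in S$. The same formula thus defines Hamiltonians for sets of modes of the truncated Jacobi matrices.

If $k\notin S$, then $\Pi:=d_k^*d_k$ commutes with $\fA_S$ and $\fA_{S\cup\set k}\cong\fA_S\otimes M_2(\Comp)$. The passage from $H_S$ to $H_{S\cup\set k}$ is exactly the one in Theorem \ref{keystep}, with
\begin{equation}\label{dictionary}
e=\eps_k,\qquad 2\Pi-1=Z_k,\qquad W=q_kB_{i(k)}d_k^*,\qquad g=q_k\max_i\norm{B_i}.
\end{equation}

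Finally, if $S$ increases to the set of all modes, then for every $k$ and $t$,
\begin{equation}\label{limit}
Z_k(t)=\lim_Se^{itH_S}Z_ke^{-itH_S}
\end{equation}
in operator norm. To see this, note that the second line of \eqref{model} generates the free evolution $d_k\mapsto e^{-it\eps_k}d_k$, and that the first line is a bounded perturbation of it. The series $\sigma^-_{i,1}=\sum_{i(k)=i}q_kd_k$ converges in norm. Truncating it to $S$ gives a perturbed dynamics that preserves $\fA_S$ and is implemented there by $H_S$. The Dyson expansion now gives \eqref{limit}.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Put
\[
\lambda:=\frac{2(1-\kappa)}{\log2}>r\xi,\qquad\eta_s:=e^{-(2-\kappa)s},\qquad\beta_s:=e^{-\kappa s/4},
\]
where $s$ runs over the positive integers.

\emph{Step 1: one scale in the truncated chains.} Fix $s\geq2$ and truncate each of the $r$ Jacobi matrices to length $M=s^2$. List the resulting $rM$ modes by decreasing amplitude, and let $H'_n$ be the Hamiltonian \eqref{modehamiltonian} of the first $n$ of them. Call $n$ \emph{relevant} if $n\leq\lambda s$ and the $n$-th amplitude is at most $e^{-s}$. The ordering and the relevant indices depend only on the amplitudes.

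For relevant $n$, apply Theorem \ref{keystep} to the passage from $H'_{n-1}$ to $H'_n$, with $\eta=\eta_s$ and $\beta=\beta_s$. We have $N\leq De^{2(1-\kappa)s}$ and, by \eqref{dictionary}, $g\leq Ce^{-s}$. So both $N\eta_s$ and $g^2/\eta_s$ are at most $Ce^{-\kappa s}$, and
\[
m(\cB)\leq Ce^{-\kappa s/2}.
\]
The set $\cB$ is determined by the amplitudes and by the energies of the first $n-1$ modes. It does not involve the energy of the $n$-th mode. We apply Proposition \ref{oneenergy} to each of the $rM$ modes, conditionally on the chains to which the mode does not belong. The probability that \eqref{onestep} fails for some relevant $n$ is then at most
\[
Cs^{-2}+CM^9e^{-\kappa s/2}.
\]
This is summable in $s$. Hence, almost surely, \eqref{onestep} holds for all relevant $n$ once $s$ is large.

From now on we fix a realization for which this is true and for which Proposition \ref{counting} and Lemma \ref{matching} hold in every chain. Constants may depend on it.

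\emph{Step 2: return to the infinite chains.} For large $s$, at most $\lambda s$ modes of the infinite chains have $q_k\geq e^{-s-2}$, by Proposition \ref{counting}. We can therefore choose $t_s\in[s,s+1]$ at distance at least $s^{-2}$ from every number $\log(1/q_k)$. Let
\[
S_s:=\set{k:q_k>e^{-t_s}}.
\]
These sets increase to the set of all modes, and $\abs{S_{s+1}}\leq\lambda s$.

Apply Lemma \ref{matching} at scale $s$ in every chain. Its error $e^{-cs^2}$ is much smaller than the distance from any $q_k$ to $e^{-t_s}$ or $e^{-t_{s+1}}$. The unmatched modes have amplitude below $e^{-s-2}$. So for large $s$ the injection maps $S_s$ and $S_{s+1}$ onto the sets of truncated modes with amplitude above $e^{-t_s}$ and $e^{-t_{s+1}}$, respectively. These are initial segments of the list in Step 1, of lengths $n_0\leq n_1\leq\lambda s$. Every $n$ with $n_0<n\leq n_1$ is relevant. Identifying matched modes, we have
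\[
\norm{H_{S_s}-H'_{n_0}}+\norm{H_{S_{s+1}}-H'_{n_1}}\leq Cse^{-cs^2}.
\]

Write $\Psi_s(k):=\Psi(Z_k,H_{S_s},\eta_s)$ for $k\in S_s$. We use \eqref{onestep} for $n_0<n\leq n_1$, Proposition \ref{properties}(2) at the two ends, and Proposition \ref{properties}(1) to pass from $\eta_s$ to $\eta_{s+1}$. For all $s$ beyond some $s_0$, the result is
\begin{equation}\label{recursion}
\Psi_{s+1}(k)\geq
\begin{cases}
\Psi_s(k)-\zeta_s,&k\in S_s,\\
1-\zeta_s,&k\in S_{s+1}\setminus S_s,
\end{cases}
\end{equation}
where
\[
\zeta_s:=4\lambda s\beta_s+Cse^{-cs^2}/\eta_s\leq Ce^{-\kappa s/5}.
\]

\emph{Step 3: summation over scales.} Let $k\in S_{s+1}\setminus S_s$ with $s\geq s_0$. Then $q_k>e^{-s-2}$, and \eqref{recursion} gives, for every $s'>s$,
\[
1-\Psi_{s'}(k)\leq\sum_{u\geq s}\zeta_u\leq Ce^{-\kappa s/5}\leq Cq_k^{\kappa/5}.
\]
By Proposition \ref{properties}(3),
\[
\norm{e^{itH_{S_{s'}}}Z_ke^{-itH_{S_{s'}}}-Z_k}_2\leq Cq_k^{\kappa/10}
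\]
for all $t$, with $C$ independent of $k$ and $s'$. Letting $s'\to\infty$ and using \eqref{limit}, we obtain $\Delta_k\leq Cq_k^{\kappa/10}$. The finitely many modes in $S_{s_0}$ are covered by enlarging $C$. The series $\sum_kq_k^{\kappa/10}$ converges by Proposition \ref{counting}. This proves (1).

Let $P$ be the orthogonal projection of $L^2(\tau)$ onto the vectors that are invariant under the dynamics. By the mean ergodic theorem, $PA$ is the long time average of $A(t)$. So $\bar Z_k:=PZ_k$ satisfies (2).

For (3), let $A:=\sigma^z_{i,x}=2c_{i,x}^*c_{i,x}-1$. The limit in (3) equals $\norm{PA}_2^2$. With sums over the modes of the $i$-th chain, put
\[
A_0:=\sum_k\phi_k(x)^2Z_k,\qquad R_x:=\sum_k\phi_k(x)^2\Delta_k .
\]
The $Z_k$ are orthonormal in $L^2(\tau)$, and $\tau(AZ_k)=\phi_k(x)^2$. Hence
\[
\tau(AA_0)=\norm{A_0}_2^2=\sum_k\phi_k(x)^4 .
\]
By (2), $\norm{A_0-PA_0}_2\leq R_x$. Expanding $\norm{PA-A_0}_2^2\geq0$, we find
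\[
\norm{PA}_2^2\geq2\operatorname{Re}\langle A|PA_0\rangle-\norm{A_0}_2^2\geq\sum_k\phi_k(x)^4-2R_x .
\]
Since $\sum_k\Delta_k<\infty$ and $\phi_k(x)\to0$ for each $k$, dominated convergence gives $R_x\to0$. Without the impurity, $\tau(A(t)A)=\abs{\langle\delta_x|e^{-itJ}\delta_x\rangle}^2$, whose long time average is $\sum_k\phi_k(x)^4$ because the spectrum of $J$ is simple and pure point. This proves (3).
\end{proof}

\begin{thebibliography}{DGHP}

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[CL]{CL} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990.

\bibitem[CC]{CC} P. J. D. Crowley and A. Chandran, \emph{Avalanche induced co-existing localised and thermal regions in disordered chains}, arXiv:1910.10812.

\bibitem[DGHP]{DGHP} W. De Roeck, L. Giacomin, F. Huveneers and O. Prosniak, \emph{Absence of normal heat conduction in strongly disordered interacting quantum chains}, arXiv:2408.04338.

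\bibitem[DHa]{DHa} W. De Roeck and A. Hannani, \emph{Many-body localization and Poisson statistics in the quantum sun model}, arXiv:2506.13511.

\bibitem[DHu]{DHu} W. De Roeck and F. Huveneers, \emph{Stability and instability towards delocalization in many-body localization systems}, Phys. Rev. B \textbf{95} (2017), 155129.

\bibitem[DE]{DE} I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem[EK]{EK} A. Elgart and A. Klein, \emph{Many-body localization for the random XXZ spin chain in fixed energy intervals}, arXiv:2602.01441.

\bibitem[GV]{GV} G. M. Graf and A. Vaghi, \emph{A remark on the estimate of a determinant by Minami}, Lett. Math. Phys. \textbf{79} (2007), 17--22.

\bibitem[HSS]{HSS} E. Hamza, R. Sims and G. Stolz, \emph{Dynamical localization in disordered quantum spin systems}, Comm. Math. Phys. \textbf{315} (2012), 215--239.

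\bibitem[Hu]{Hu} F. Huveneers, \emph{Many-body localization: an introduction for mathematicians}, arXiv:2609.39462.

\bibitem[I]{I} J. Z. Imbrie, \emph{On many-body localization for quantum spin chains}, J. Stat. Phys. \textbf{163} (2016), 998--1048.

\bibitem[K]{K} E. Kritchevski, \emph{Spectral localization in the hierarchical Anderson model}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1431--1440.

\bibitem[Mi]{Mi} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

\bibitem[Mo]{Mo} S. Molchanov, \emph{Hierarchical random matrices and operators. Application to Anderson model}, in: Multidimensional Statistical Analysis and Theory of Random Matrices, VSP, 1996, 179--194.

\bibitem[NTT]{NTT} F. Nakano, H. D. Trinh and K. D. Trinh, \emph{The spectral measures of random Jacobi matrices related to beta ensembles at high temperature and Dirichlet processes}, arXiv:2601.13674.

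\bibitem[PBA]{PBA} I.-D. Potirniche, S. Banerjee and E. Altman, \emph{Exploration of the stability of many-body localization in $d>1$}, arXiv:1805.01475.

\bibitem[SW]{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem[T]{T} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.

\end{thebibliography}

\end{document}
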